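\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sii}{L^2}
\newcommand{\Dom}{D}
\newcommand{\J}{\mathcal{J}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\begin{document}
%
\title{\textbf{\Large
A short proof of the decay rate for the heat equation
in a twisted Dirichlet-Neumann waveguide
}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
Krej\v{c}i\v{r}\'{\i}k and Zuazua proved that exchanging
the Dirichlet and Neumann sides of a planar strip at one point
raises the polynomial decay rate of the heat semigroup
from~$1/4$ to at least~$3/4$.
We deduce their theorem from the spectral theorem
and one time-independent inequality of Agmon type,
which is obtained by integrating by parts on two half-lines.
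No change of variables, compactness or convergence of operators is involved.
The argument reaches the endpoint bound~$t^{-3/4}$.
We add a matching lower bound,
so the rate is exactly~$3/4$, as those authors conjectured.
\end{abstract}

\section{Introduction}
%
Let $\Omega:=\Real\times I$, where $I:=(-a,a)$ and $a>0$.
This note concerns the large-time behaviour of the solutions to
\begin{equation}\label{heat}
  u_t - \Delta u = 0 \quad\mbox{in}\quad \Omega\times(0,\infty) \,,
  \qquad
  u(\cdot,0) = u_0 \in \sii(\Omega) \,,
\end{equation}
with the Dirichlet condition on one of the two sets
$$
  \Gamma_0^D := \Real\times\{-a\}
  \,, \qquad
  \Gamma_\pi^D :=
  \big((-\infty,0)\times\{-a\}\big) \cup \big((0,\infty)\times\{a\}\big)
$$
and the Neumann condition on the rest of~$\partial\Omega$.
In the terminology of~\cite{KZ2},
the strip with Dirichlet boundary~$\Gamma_\theta^D$
is \emph{untwisted} if $\theta=0$ and \emph{twisted} if $\theta=\pi$.

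In both cases the spectrum of the corresponding Laplacian~$-\Delta_\theta$
begins at $E_1:=(\pi/(4a))^2$.
We remove the resulting exponential factor from~\eqref{heat} by setting
$$
  A_\theta := -\Delta_\theta - E_1
  \,, \qquad
  S_\theta(t) := e^{-tA_\theta}
  \,.
$$
The remaining decay is measured on initial data
in the space $\sii(\Omega,K)$ with the weight $K(x):=e^{x_1^2/4}$,
by means of the \emph{decay rate}
$$
  \gamma_\theta := \sup\Big\{ \gamma \ \Big| \
  \sup_{t\geq 0} \, (1+t)^{\gamma} \,
  \|S_\theta(t)\|_{\sii(\Omega,K)\to\sii(\Omega)} < \infty
  \Big\} \,.
$$
Our purpose is to give a short proof of the main result of~\cite{KZ2}.
\begin{Theorem}[Krej\v{c}i\v{r}\'{\i}k and Zuazua]\label{Thm.rate}
The decay rates satisfy $\gamma_0=1/4$ and $\gamma_\pi \geq 3/4$.
\end{Theorem}

We obtain it in the following sharper form.
\begin{Theorem}\label{Thm.sharp}
There is a constant $C>0$, depending only on~$a$, such that for all $t \geq 0$,
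\begin{align}
  C^{-1} (1+t)^{-1/4}
  &\leq \|S_0(t)\|_{\sii(\Omega,K)\to\sii(\Omega)}
  \leq C \, (1+t)^{-1/4} \,,
  \label{sharp.0}
  \\
  C^{-1} (1+t)^{-3/4}
  &\leq \|S_\pi(t)\|_{\sii(\Omega,K)\to\sii(\Omega)}
  \leq C \, (1+t)^{-3/4} \,.
  \label{sharp.pi}
\end{align}
In particular, $\gamma_0=1/4$ and $\gamma_\pi=3/4$.
\end{Theorem}

The proof in~\cite{KZ2} adapts the treatment
of geometrically twisted tubes in~\cite{KZ1}.
It passes to self-similar variables,
solves the resulting non-autonomous equation in weighted Sobolev spaces,
identifies a strong-resolvent limit of its generators by compactness,
and then infers the convergence of their lowest eigenvalues.
This gives the upper bound in~\eqref{sharp.pi}
with any exponent smaller than~$3/4$.
The equality $\gamma_\pi=3/4$ is conjectured in~\cite[Sec.~5]{KZ2},
and we know of no earlier proof of it for this model.
For twisted Dirichlet tubes, the sharp rate is due to
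Grillo, Kova\v{r}\'{\i}k and Pinchover~\cite{GKP}.
They even obtain pointwise heat kernel bounds,
by way of the boundary Harnack principle,
a comparison of Green functions and weighted Nash inequalities.
A weighted Nash inequality also gives the power~$t^{-3/4}$
for a class of Schr\"odinger operators on the line~\cite{Sobajima}.

In place of these tools we use the inequality
\begin{equation}\label{key}
  \|\psi(x_1,\cdot)\|_{\sii(I)}
  \leq C \, (1+|x_1|)
  \left( \|\psi\|^{1/4} \, \|A_\pi\psi\|^{3/4} + \|A_\pi\psi\| \right) ,
\end{equation}
where $\psi\in\Dom(A_\pi)$ and $\|\cdot\|$ is the norm of $\sii(\Omega)$.
If $\psi=S_\pi(t)f$, then $\|A_\pi\psi\| \leq t^{-1}\|f\|$,
and the power~$t^{-3/4}$ can be read off.
The idea behind~\eqref{key} is that the \emph{slope}
of the lowest transverse mode of~$\psi$ is bounded by a multiple of
$\|\psi\|^{1/4}\|A_\theta\psi\|^{3/4}$, with or without the twist.
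The twist makes the slope control the \emph{value} of this mode at $x_1=0$.

Several ingredients are borrowed.
Transverse modes were used for this model
by Dittrich and K\v{r}\'{\i}\v{z}~\cite{DK}.
The splitting~\eqref{split} below is the one of~\cite{KZ2},
where it is observed that an $H^1$~function
consisting of the lowest mode alone must vanish at $x_1=0$;
our Proposition~\ref{Prop.twist} quantifies this observation.
Inequality~\eqref{key} is modelled on Agmon's inequality
$\|\psi\|_\infty \leq C\|\psi\|^{1/4}\|\Delta\psi\|^{3/4}$
in~$\Real^3$ \cite{Agmon},
and the passage from such inequalities to the decay of a semigroup
is classical (see Coulhon~\cite{Coulhon}).
The lower bound in~\eqref{sharp.pi}
is a version of the Dirichlet bracketing used in~\cite{GKP}.
Our contribution is~\eqref{key} and its proof.

Section~\ref{Sec.Pre} collects the standard facts that we need,
and Section~\ref{Sec.straight} proves~\eqref{sharp.0}.
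The twisted case occupies Section~\ref{Sec.twisted},
whose last subsection is not needed for Theorem~\ref{Thm.rate}.
Section~\ref{Sec.end} comments on the scope of the method.

\section{Preliminaries}\label{Sec.Pre}
%
The semigroups commute with complex conjugation,
so we work with real functions.
We write $\|\cdot\|$ and $(\cdot,\cdot)$
for the norm and inner product of $\sii(\Omega)$ or $\sii(\Real)$,
and add the subscript~$I$ for $\sii(I)$ and~$K$ for $\sii(\Omega,K)$.
The letter~$C$ stands for positive constants depending only on~$a$,
and $\Real_\pm:=\{x_1 \,|\, \pm x_1>0\}$.

By definition, $A_\theta$~is the self-adjoint operator of the closed form
$$
  Q_\theta[\psi] := \|\partial_1\psi\|^2 + \|\partial_2\psi\|^2 - E_1\|\psi\|^2
  \,, \quad
  \Dom(Q_\theta) := \{\psi\in H^1(\Omega) \,|\,
  \psi=0 \mbox{ on } \Gamma_\theta^D\} \,.
$$
We abbreviate $\psi(x_1):=\psi(x_1,\cdot)$ and recall that
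$H^1(\Omega)=H^1(\Real;\sii(I))\cap\sii(\Real;H^1(I))$.
Thus, for $\psi\in\Dom(Q_\theta)$,
the map $x_1\mapsto\psi(x_1)\in\sii(I)$ is continuous on~$\Real$,
and almost every $\psi(x_1)$ lies in $H^1(I)$
and vanishes at the Dirichlet end of its cross-section.

If~$X$ is a Hilbert space and $h\in H^1(\Real_\pm;X)$,
then~$h$ has a limit $h(0\pm)$ at the origin and tends to zero at infinity.
Integrating the derivative of~$\|h\|_X^2$ gives
\begin{equation}\label{sup}
  \sup_{\Real_\pm} \|h\|_X^2
  \leq 2 \, \|h\|_{\sii(\Real_\pm;X)} \, \|h'\|_{\sii(\Real_\pm;X)} \,.
\end{equation}

The Laplacian on~$I$ with the Dirichlet condition at~$\pm a$
and the Neumann condition at~$\mp a$
has the simple eigenvalues $(2n-1)^2E_1$, $n \geq 1$.
Its normalized ground state is
\begin{equation}\label{ground}
  \J_\pm(x_2) := \frac{1}{\sqrt{a}} \, \sin\frac{\pi(a \mp x_2)}{4a}
  \,, \qquad\mbox{and}\qquad
  (\J_+,\J_-)_I = \frac{2}{\pi} < 1 \,.
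\end{equation}
For $h\in H^1(I)$ with $h(\pm a)=0$, the eigenfunction expansion yields
\begin{align}
  (h',\J_\pm')_I - E_1 \, (h,\J_\pm)_I &= 0 \,,
  \label{eigen}
  \\
  \|h'\|_I^2 - E_1\|h\|_I^2
  &\geq 8E_1 \, \big\|h-(h,\J_\pm)_I \, \J_\pm\big\|_I^2 \,.
  \label{gap}
\end{align}
In particular, $Q_\theta[\psi] \geq \|\partial_1\psi\|^2 \geq 0$.
By the spectral theorem, for $f\in\sii(\Omega)$ and $t>0$
the function $\psi=S_\theta(t)f$ therefore belongs to $\Dom(A_\theta)$, and
\begin{equation}\label{spectral}
  \|\psi\| \leq \|f\| \,, \qquad
  \|A_\theta\psi\| \leq t^{-1}\|f\| \,.
\end{equation}

Both upper bounds will follow by duality.
Suppose that, for some~$t$ and~$B$,
\begin{equation}\label{dual.hyp}
  \forall f\in\sii(\Omega), \ \forall x_1\in\Real, \qquad
  \big\|(S_\theta(t)f)(x_1)\big\|_I \leq B \, (1+|x_1|) \, \|f\| \,.
\end{equation}
Since $(S_\theta(t)u_0,f)=(u_0,S_\theta(t)f)$ for every~$f$,
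the Schwarz inequality then gives
\begin{equation}\label{dual}
  \|S_\theta(t)u_0\|
  \leq B \int_\Real (1+|x_1|) \, \|u_0(x_1)\|_I \, dx_1
  \leq C B \, \|u_0\|_K \,.
\end{equation}
Only $t \geq 1$ has to be considered,
because $\|S_\theta(t)u_0\| \leq \|u_0\| \leq \|u_0\|_K$ for all $t \geq 0$.

\section{The untwisted strip}\label{Sec.straight}
%
\begin{Proposition}\label{Prop.straight}
The bounds~\eqref{sharp.0} hold. Hence $\gamma_0=1/4$.
\end{Proposition}
\begin{proof}
For $\psi=S_0(t)f$ we have
$\|\partial_1\psi\|^2 \leq (A_0\psi,\psi) \leq t^{-1}\|f\|^2$
by~\eqref{spectral}.
In view of~\eqref{sup}, condition~\eqref{dual.hyp} holds
with $B=\sqrt{2}\,t^{-1/4}$, which proves the upper bound.
For the lower bound, take $u_0(x):=e^{-x_1^2/4}\J_-(x_2)$,
an element of $\sii(\Omega,K)$.
Direct substitution shows that
$$
  (S_0(t)u_0)(x) = (1+t)^{-1/2} \, e^{-x_1^2/(4(1+t))} \, \J_-(x_2) \,,
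$$
and the norm of this function is $(1+t)^{-1/4}\|u_0\|$.
\end{proof}

\section{The twisted strip}\label{Sec.twisted}
%
Throughout this section, $A:=A_\pi$ and $Q:=Q_\pi$.

\subsection{The lowest mode at the switching point}
Given $\psi\in\Dom(Q)$, define $\varphi$ and~$w$ by
\begin{equation}\label{split}
  \psi(x_1) = \varphi(x_1) \, \J_\pm + w(x_1) \,, \quad
  \varphi(x_1) := (\psi(x_1),\J_\pm)_I
  \qquad\mbox{for}\quad x_1\in\Real_\pm \,.
\end{equation}
Both functions are of class~$H^1$ on either side of $x_1=0$,
where they may jump.
Their derivatives are always taken on the two sides separately.
Put
$$
  N := \big( \|\partial_1 w\|^2 + 8E_1\|w\|^2 \big)^{1/2} .
$$
Since $w(x_1)$ is orthogonal to~$\J_\pm$ on~$\Real_\pm$,
so is $\partial_1 w(x_1)$.
Thus $\|\partial_1\psi\|^2=\|\varphi'\|^2+\|\partial_1 w\|^2$,
and~\eqref{gap} implies
\begin{equation}\label{energy}
  \|\varphi'\|^2 + N^2 \leq Q[\psi] \,.
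\end{equation}
The twist enters the upper bound only through the next statement.
\begin{Proposition}\label{Prop.twist}
For every $\psi\in\Dom(Q)$,
$$
  \|w\| + \sup_{x_1\not=0}\|w(x_1)\|_I + |\varphi(0+)| + |\varphi(0-)|
  \leq C N \,.
$$
\end{Proposition}
\begin{proof}
The first two terms are bounded by the definition of~$N$ and by~\eqref{sup}.
The continuity of~$\psi$ at $x_1=0$ means that
$\varphi(0+)\J_+ - \varphi(0-)\J_- = w(0-)-w(0+)$.
By~\eqref{ground},
\begin{align*}
  \Big(1-\frac{2}{\pi}\Big) \big(\varphi(0+)^2+\varphi(0-)^2\big)
  &\leq \|\varphi(0+)\J_+ - \varphi(0-)\J_-\|_I^2
  \\
  &= \|w(0-)-w(0+)\|_I^2
  \leq C N^2 \,.
  \qedhere
\end{align*}
\end{proof}

\subsection{An inequality of Agmon type}
\begin{Proposition}\label{Prop.key}
Inequality~\eqref{key} holds for all $\psi\in\Dom(A)$ and $x_1\in\Real$.
\end{Proposition}
\begin{proof}
Insert $v(x)=\eta(x_1)\J_\pm(x_2)$, with $\eta\in C_0^\infty(\Real_\pm)$,
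into the identity $Q(\psi,v)=(A\psi,v)$.
By~\eqref{eigen}, the left hand side equals $(\varphi',\eta')$.
Hence $\varphi\in H^2(\Real_\pm)$ and
\begin{equation}\label{ode}
  -\varphi''(x_1) = \big((A\psi)(x_1),\J_\pm\big)_I
  \qquad\mbox{for a.e.}\quad x_1\in\Real_\pm \,.
\end{equation}
It follows that $\|\varphi''\| \leq \|A\psi\|$,
while $\|\varphi'\|^2 \leq \|\psi\|\|A\psi\|$ by~\eqref{energy}.
Applying~\eqref{sup} to~$\varphi'$, we bound the slope:
\begin{equation}\label{slope}
  M := \sup_{x_1\not=0}|\varphi'(x_1)|
  \leq \sqrt{2} \, \|\psi\|^{1/4} \, \|A\psi\|^{3/4} \,.
\end{equation}

Next, \eqref{split}, \eqref{ode}
and an integration by parts on each half-line give
\begin{align*}
  Q[\psi] = (A\psi,\psi)
  &= (A\psi,w) - (\varphi'',\varphi)
  \\
  &= (A\psi,w) + \|\varphi'\|^2
  + \varphi'(0+)\,\varphi(0+) - \varphi'(0-)\,\varphi(0-) \,.
\end{align*}
When this is substituted into~\eqref{energy}, the term $\|\varphi'\|^2$ cancels.
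With Proposition~\ref{Prop.twist} we are left with
$$
  N^2 \leq \|A\psi\|\,\|w\| + M \big(|\varphi(0+)|+|\varphi(0-)|\big)
  \leq C N \big(\|A\psi\|+M\big) \,,
$$
so that $N \leq C(\|A\psi\|+M)$.
Using Proposition~\ref{Prop.twist} once more, we find for $x_1\in\Real_\pm$ that
$$
  \|\psi(x_1)\|_I
  \leq |\varphi(0\pm)| + M|x_1| + \|w(x_1)\|_I
  \leq C\big(\|A\psi\|+M\big) + M|x_1| \,.
$$
Together with~\eqref{slope}, this proves~\eqref{key} for $x_1\not=0$,
and by continuity for $x_1=0$.
\end{proof}
\begin{Corollary}\label{Corol.upper}
The upper bound in~\eqref{sharp.pi} holds. Hence $\gamma_\pi \geq 3/4$.
\end{Corollary}
\begin{proof}
Let $t \geq 1$ and apply~\eqref{key} to $\psi=S_\pi(t)f$.
By~\eqref{spectral}, condition~\eqref{dual.hyp} holds with
$B=C(t^{-3/4}+t^{-1}) \leq 2Ct^{-3/4}$,
and~\eqref{dual} gives the claim.
\end{proof}

With Proposition~\ref{Prop.straight},
this completes the proof of Theorem~\ref{Thm.rate}.

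\subsection{Optimality of the exponent}
To finish the proof of Theorem~\ref{Thm.sharp}
we use the first Beurling--Deny criterion \cite[Thm.~1.3.2]{Davies}:
the semigroup of a closed non-negative form~$Q$ on an $\sii$~space
preserves positivity if $\psi\in\Dom(Q)$ implies
$|\psi|\in\Dom(Q)$ and $Q[|\psi|] \leq Q[\psi]$.
Our form has this property, with equality.
\begin{Proposition}\label{Prop.lower}
The lower bound in~\eqref{sharp.pi} holds. Hence $\gamma_\pi \leq 3/4$.
\end{Proposition}
\begin{proof}
The function
$$
  g(x_1,t) := x_1 \, (1+t)^{-3/2} \, e^{-x_1^2/(4(1+t))}
$$
satisfies $g_t=g''$, $g(0,t)=0$ and $g'(0,t)>0$,
where primes refer to~$x_1$.
Let $u_0(x):=g(x_1,0)\J_+(x_2)$ for $x_1>0$ and $u_0(x):=0$ otherwise.
Then $0 \leq u_0\in\sii(\Omega,K)$, so $u(s):=S_\pi(s)u_0 \geq 0$.
Let $\varphi(\cdot,s) \geq 0$ be the lowest mode of~$u(s)$,
as in~\eqref{split}.
By~\eqref{ode}, for $s>0$ it belongs to $H^2(\Real_+)$
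and satisfies $\varphi_s=\varphi''$ in $\sii(\Real_+)$.

Fix $t>0$ and consider the continuous function
$$
  F(s) := \int_0^\infty \varphi(x_1,s) \, g(x_1,2t-s) \, dx_1 \,,
  \qquad s\in[0,t] \,.
$$
For $0<s<t$,
$$
  \frac{dF}{ds} = \int_0^\infty (\varphi'' g - \varphi\,g'') \, dx_1
  = \varphi(0+,s) \, g'(0,2t-s) \geq 0 \,.
$$
Therefore $F(0) \leq F(t) \leq \|u(t)\| \, \|g(\cdot,t)\|_{\sii(\Real_+)}$.
Evaluating the Gaussian integrals, we get
$$
  F(0) = \|g(\cdot,t)\|_{\sii(\Real_+)}^2 = \sqrt{\pi/2} \ (1+t)^{-3/2} \,,
$$
whence $\|u(t)\| \geq (\pi/2)^{1/4}(1+t)^{-3/4}$.
At $t=0$ this is an equality.
\end{proof}

\section{Conclusions}\label{Sec.end}
%
The gain of~$t^{-1/2}$ rests on two properties of the cross-section:
the spectral gap~\eqref{gap}, and the linear independence
of the ground states $\J_+$ and~$\J_-$.
The Gaussian weight is inessential.
By the first inequality in~\eqref{dual},
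the proof of Corollary~\ref{Corol.upper} shows that
$$
  \|S_\pi(t)u_0\|
  \leq C \, t^{-3/4} \int_\Real (1+|x_1|) \, \|u_0(x_1)\|_I \, dx_1
  \qquad\mbox{for}\quad t \geq 1 \,.
$$
Consequently, Theorem~\ref{Thm.sharp} remains true
if~$K$ is replaced by $(1+|x_1|)^p$ with $p>3$,
the constant now depending on~$p$ as well.

In~\cite[Sec.~5]{KZ2} the authors ask for a more direct proof
built on the Hardy inequality $A_\pi \geq c/(1+x_1^2)$
of Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k~\cite{KK}.
We have not used that inequality, but it has the same source as the decay.
It follows from~\eqref{energy}, Proposition~\ref{Prop.twist}
and the classical bound
$\int_{\Real_\pm} x_1^{-2}|\varphi-\varphi(0\pm)|^2 \, dx_1
\leq 4\|\varphi'\|^2$.

We have made no attempt to optimize constants.
In particular, we do not address the complementary estimate
\cite[Thm.~2]{KZ2}, which has prefactor one
and an unspecified exponent larger than~$1/4$,
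nor the question of the best exponent in that estimate.

\end{document}
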